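\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{[#1]_{\rm av}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\begin{document}

\title{Comment on the Randomly Pinned Flux Array:\\
the Logarithmic Slope Does Not Freeze}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I prove a lower bound on the displacement correlation function $C(r)$ of the
randomly pinned planar flux array (the random-phase sine-Gordon model). It
holds at nonzero temperature $T$ and finite pinning strength $\lambda$, at all
distances, and uniformly in the system size. Let $\kappa$ be the stiffness and
let $\varepsilon=T/\kappa+\kappa/\lambda$ be small. To leading order, $C(r)$ is
at least $\log^2r/8\pi^2$ up to $r=\varepsilon^{-1/2}$, and its asymptotic
slope against $\log r$ is at least $\log(1/\varepsilon)/8\pi^2$. This disproves
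the frozen slope predicted by the replica variational method. Growth like
$\log^2r$ for $r\to\infty$ at fixed $\varepsilon$ is not proved.
\end{abstract}

\maketitle

Following Batrouni and Hwa \cite{BH}, Rieger \cite{Rieger} simulated the model
\begin{equation}
H=\frac{\kappa}{2}\sum_{\langle ij\rangle}(u_i-u_j)^2
-\lambda\sum_i\cos(2\pi u_i-\beta_i)
\label{ham}
\end{equation}
on a periodic $L\times L$ square lattice. The $u_i$ are real, taken modulo a
common integer shift, and the phases $\beta_i$ are independent and uniform in
$[0,2\pi]$. He measured $C(r)=\av{\langle(u_i-u_{i+{\bf r}})^2\rangle}$, with
$\langle\cdots\rangle$ the thermal and $\av{\cdots}$ the disorder average. He
found {\bf a)} that for strong pinning $C(r)$ departs from its pure value
$C_0(r)\simeq(T/\kappa\pi)\log r$, and {\bf b)} that the data favor a slope
which freezes at $T_g/\kappa\pi=1/\pi^2$ below $T_g=\kappa/\pi$, although they
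leave room for $C(r)\sim\log^2r$. The frozen slope is the prediction of the
variational method with broken replica symmetry \cite{var}.

Later work supports the $\log^2r$ law of the renormalization group \cite{RG}.
Its amplitude is known to two loops near $T_g$ \cite{twoloop,Perret}, and it is
seen numerically in related dimer \cite{Perret} and ground state \cite{GS}
problems. These results are perturbative or numerical. On the rigorous side,
the statistical tilt symmetry \cite{STS} gives $C\ge C_0$, a bound whose slope
vanishes as $T\to0$. Garban and Sep\'ulveda \cite{GSep} proved a logarithmic
lower bound on the thermal fluctuations at high temperature, and they quote
super-roughness as a conjecture. I know of no published proof that excludes
the frozen slope.

Here I show that the frozen slope, and every other bounded slope, is wrong at
low temperature and strong pinning. Put
\[
\varepsilon=T/\kappa+\kappa/\lambda\;,\qquad\xi=\varepsilon^{-1/2}\;,\qquad
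\ell=\min(r,\xi)\;.
\]

\noindent{\bf Theorem.} {\it There is an absolute constant $c$ such that, for
all $T,\lambda>0$ with $\xi\ge3$, all $L$, and all lattice vectors ${\bf r}$
of length $3\le r\le L/4$,
\begin{equation}
C(r)-C_0(r)\ge\frac{\log^2r-\log^2(r/\ell)}{8\pi^2}
-c\,(\log r+\log\ell\,\log\log\ell)\;.
\label{thm}
\end{equation}
In particular}
\begin{equation}
b(T,\lambda)\equiv\liminf_{r\to\infty}\,\liminf_{L\to\infty}\frac{C(r)}{\log r}
\;\ge\;\frac1{8\pi^2}\log\frac1\varepsilon-c\;.
\label{slope}
\end{equation}

The difficulty is the order of limits. At fixed $\varepsilon$ the long
wavelength modes need not be close to those of the ground state with
$\lambda=\infty$. All that I use is that the energies per site are close. From
that ground state I construct a test field which a step in $u$ can affect only
by paying energy. An imposed tilt $t$ then produces a signal of order $t$,
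while the steps can cancel only an amount of order $t^2+\varepsilon$.

The construction rests on known geometry. The Voronoi cell of the cut lattice
of a graph is a zonotope \cite{Vor}, and this zonotope is tiled by
parallelepipeds labeled by spanning trees \cite{Shep}. De Jong and Shokrieh
\cite{dJS} used a tiling by rooted trees to express the second moment of such
cells through resistances. I derive the version needed here. The facts quoted
about uniform spanning trees are in Ref.~\cite{LP}, and those about random
walks in Ref.~\cite{RW}.

Set $\kappa=1$ and $N=L^2$. Bonds $e$ point in the positive lattice directions,
$\nabla$ is the lattice gradient, and $\Delta=\nabla^{\sf T}\nabla$ has
eigenvalues $\omega(q)=4-2\cos q_1-2\cos q_2$. For a function $\chi$ on
plaquettes, $(\nabla^*\chi)_e$ is its value to the left of $e$ minus its value
to the right, so that $\nabla^{\sf T}\nabla^*=0$. Scalar products and norms are
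Euclidean. The letter $c$ stands for positive absolute constants, which may
change from line to line.

{\bf 1) Reduction to one mode.} Let $F(\phi)$ be the free energy for the phases
$\beta=2\pi\phi$. It is unchanged when a constant or an integer field is added
to $\phi$. Taking $u-\phi$ as the integration variable, one finds that its
derivative in a direction $g$ is $(\nabla g,m)$, where
$m(\phi)=\langle\nabla u\rangle$. The second derivative is $|\nabla g|^2$ minus
$1/T$ times the thermal variance of $(\nabla g,\nabla u)$, and it averages to
zero by periodicity. So the averaged thermal fluctuations are those of the pure
model \cite{STS}, and by translation invariance
\begin{equation}
C(r)-C_0(r)=\av{\langle u_i-u_{i+{\bf r}}\rangle^2}
=\frac1N\sum_{q\ne0}\frac{2(1-\cos q\cdot{\bf r})}{\omega(q)}\,\sigma(q)
\label{modes}
\end{equation}
with $\sigma\ge0$. If $2q\ne0$ modulo $2\pi$, then for every $\alpha$
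\begin{equation}
N\sigma(q)=\av{(\nabla f,m)^2}\;,\qquad
f(x)=\sqrt{2/\omega(q)}\,\cos(q\cdot x+\alpha)\;.
\label{sig}
\end{equation}
Here $|\nabla f|^2=N$ and $(\nabla f)_e^2\le2$. I shall prove
\begin{equation}
\sigma(q)\ge\frac{\log R}{4\pi}-c\qquad\mbox{if}\quad
3\le R\le\xi\;,\quad0<|q|\le\frac1{R\log R}\;.
\label{claim}
\end{equation}

This implies the theorem. Indeed, for $K\le1$,
\[
\frac1N\sum_{0<|q|\le K}\frac{2(1-\cos q\cdot{\bf r})}{\omega(q)}
\ge\frac1\pi\log(Kr)-c\;.
\]
To see this keep only $1/r<|q|\le K$, where the cosine contributes $O(1)$ after
a summation by parts. The same sum over all $q$ is $O(\log r)$. By
(\ref{claim}), $4\pi\sigma(q)+c$ is at least the integral of $dR/R$ over those
$R\in[3,\ell]$ for which $|q|\le1/(R\log R)$. Hence
\[
C(r)-C_0(r)\ge\frac1{4\pi^2}\int_3^\ell\frac{dR}R\,\log\frac r{R\log R}
-c\log r\;,
\]
which gives (\ref{thm}).

In proving (\ref{claim}) I may assume that $R$ is large. Note that
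$R\le L/2\pi$. Put
\[
W=F(\phi+tf)-F(\phi)=\int_0^t ds\,\bigl(\nabla f,m(\phi+sf)\bigr)\;.
\]
The phases $\phi+sf$ are again uniform, so $\av{W^2}\le t^2N\sigma(q)$.
Therefore every function $X$ of the disorder gives a bound
\begin{equation}
\sigma(q)\ge\frac{\av{XW}^2}{t^2N\,\av{X^2}}\;.
\label{CS}
\end{equation}
The remaining steps construct a suitable $X$.

{\bf 2) Coordinates for the disorder.} Consider the polytope
$\cZ=\{\nabla^{\sf T}a:|a_e|\le\frac12\}$ in the space of site fields with zero
sum. Normalize volumes so that the lattice of integer fields in this space has
a unit cell of volume one. Call $a$ a representative of $\rho\in\cZ$ if
$|a_e|\le\frac12$ and $\nabla^{\sf T}a=\rho$. Put $h=\Delta^{-1}\rho$ and
$E_0=\frac12|\nabla h|^2$. For every integer field $k$, with $n=\nabla k$, and
every representative $a$,
\begin{equation}
\cE(k)\equiv\tfrac12|\nabla(h+k)|^2-E_0
=\sum_e\bigl(\tfrac12n_e^2+a_en_e\bigr)\;.
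\label{cost}
\end{equation}
Each term is at least $\frac12|n_e|(|n_e|-1)\ge0$. Thus $h$ is a ground state
for $\lambda=\infty$ and $\phi=h$. Since $\nabla h$ is an orthogonal projection
of $a$, one has $E_0\le N/4$.

Cut both axes into an even number of intervals, with lengths that lie between
$R/2$ and $2R$ and differ by at most one. This divides the sites into boxes.
Choose rationally independent numbers $w_e$ on the bonds between different
boxes, and put $w_e=0$ inside the boxes. Call a set of bonds $\Gamma$
{\it admissible} if it connects all sites and has the form
$\{e:(\nabla y)_e=w_e\}$ for some site field $y$. Then $\Gamma$ determines $y$
up to a constant, and each spanning tree lies in exactly one admissible
$\Gamma$. Define
\begin{equation}
\cZ_\Gamma=\bigl\{\nabla^{\sf T}a:\ |a_e|\le\tfrac12\mbox{ on }\Gamma,\
a_e=\tfrac12\,{\rm sgn}(w-\nabla y)_e\mbox{ off }\Gamma\bigr\}\;.
\label{cell}
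\end{equation}

These cells tile $\cZ$. For $\rho\in\cZ$ the convex piecewise linear function
$(\rho,y)+\frac12\sum_e|w-\nabla y|_e$ is bounded below. It therefore has a
minimum at a vertex of the arrangement of hyperplanes $(\nabla y)_e=w_e$, and
these vertices correspond to the admissible $\Gamma$. The subgradient condition
for a minimum at such a vertex is exactly $\rho\in\cZ_\Gamma$. Two given
vertices can tie only for $\rho$ in a hyperplane.

The signed sum of $w_e$ around a cycle of $\Gamma$ vanishes, so each cycle lies
in one box. The sites that it encloses are joined to it inside that box. Hence
they share one value of $y$, and all enclosed bonds belong to $\Gamma$. So
$\Gamma$ is a planar graph whose bounded faces are single plaquettes, which I
call {\it closed}. For the same reason, a plaquette is closed whenever $\Gamma$
connects its corners inside one box. The dual graph $\Gamma^*$ has the closed
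plaquettes as vertices, and a root that stands for all other plaquettes.

Fix $\rho\in\cZ_\Gamma$. The representatives allowed in (\ref{cell}) have the
form $a^0+\nabla^*\chi$, where $\chi$ vanishes at the root. Here $a^0$ is a
solution of the linear constraints, chosen affine in $\rho$. For adjacent
plaquettes write $a(x,x')=\pm a_e$, with the plus sign if $x$ lies to the left
of their common bond $e$. Raising $\chi(x)$ raises all four $a(x,x')$.

Now maximize $\sum_x\chi(x)$. From each closed plaquette there is then a path
to the root with $a(x,x')=\frac12$ at every step. Otherwise $\chi$ could be
raised on the set of plaquettes without such a path. So $a=\frac12$ on a
spanning tree of $\Gamma^*$ directed towards the root. Conversely, a
representative with such a tree has the pointwise largest $\chi$, because no
step can be increased. It is therefore unique, and I call it $a^+$. Its
$\chi(x)$ is the minimum of $\sum(\frac12-a^0)$ over paths from $x$ to the
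root, so $a^+$ is continuous and piecewise affine on $\cZ_\Gamma$.

The bonds of $\Gamma$ not crossed by the dual tree form a spanning tree
$\cT^+$. On these bonds $a^+$ can be prescribed freely in $[-\frac12,\frac12]$.
These values are affine coordinates for $\rho$, and they sweep out a
parallelepiped of volume one. Since $a^+$ is unique, different trees give
parallelepipeds with disjoint interiors, which tile $\cZ_\Gamma$. Minimizing
$\chi$ gives in the same way $a^-$ and $\cT^-$, with $-\frac12$ in place of
$\frac12$.

The volume of $\cZ$ is thus the number of spanning trees of the torus. By
Kirchhoff's theorem this is the cell volume of the lattice $\Delta{\mathbb Z}^N$.
By (\ref{cost}), $\Delta^{-1}\cZ$ lies in the Voronoi cell of the integer
fields modulo constants, and having the same volume it fills that cell.
{\it The disorder average is therefore the average over $\rho$ uniform in
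$\cZ$, with $\phi=h$.} Under this average:
\begin{itemize}
\item each of $\cT^\pm$ is a uniform spanning tree of the torus;
\item given $\Gamma$, each is a uniform spanning tree of $\Gamma$, and its
parts in different boxes are independent and have fixed numbers of bonds;
\item given $\cT^\pm$, the values of $a^\pm$ on its bonds have mean zero.
\end{itemize}

{\bf 3) The gap between the two representatives.} Write
$a^+-a^-=\nabla^*D$, where $D\ge0$ vanishes at the root. Let $G_{xx'}$ be the
Green function of the Laplacian $\Delta^*$ of $\Gamma^*$, vanishing at the
root. I claim that
\begin{equation}
\av{D(x)\,|\,\Gamma}=G_{xx}\;.
\label{gap}
\end{equation}
Let $x$ be closed, with degree $d$ in the dual tree of $a^+$. One step of that
tree leaves $x$ and $d-1$ steps enter it. Given the tree,
$\sum_{x'}a^+(x,x')$ therefore has mean $1-d/2$. The same holds for $-a^-$
and its tree. A bond belongs to a uniform spanning tree with probability equal
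to its effective resistance, here $G_{xx}+G_{x'x'}-2G_{xx'}$. Using
$\sum_{x'}(G_{xx}-G_{xx'})=1$, where $x'$ runs over the four neighbors of $x$,
one gets
\[
\av{\Delta^*D(x)\,|\,\Gamma}
=2-\sum_{x'}(G_{xx}+G_{x'x'}-2G_{xx'})=\sum_{x'}(G_{xx}-G_{x'x'})\;.
\]
Both sides of (\ref{gap}) thus have the same Laplacian and vanish at the root,
so they agree.

For a plaquette $x$ inside a box, let $d_x$ be the distance from $x$ to the
nearest site outside that box. For other plaquettes put $d_x=1$. Then
\begin{equation}
\frac{\log d_x}{2\pi}-c\;\le\;\av{D(x)}\;\le\;c\log R\;.
\label{gapbound}
\end{equation}
The Green function increases with the domain, and at the center of a disk of
radius $s$ it equals $\log s/2\pi+O(1)$. This gives the upper bound. The lower
bound follows by summing over dyadic $s$ the estimate
\begin{equation}
P_s\le c\,(s/d_x)^{1/4}\;,\qquad1\le s\le d_x/4\;.
\label{conn}
\end{equation}
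Here $P_s$ is the probability that the tree fails to connect all sites within
distance $s$ of $x$ inside the open disk of radius $d_x$.

To prove (\ref{conn}) I use the successive nets of Schramm \cite{Schramm}.
Identify all sites outside the disk with one point. By the Feder--Mihail
inequality this can only lower the probability of an increasing event inside
the disk, so it can only raise $P_s$. Generate the tree by Wilson's algorithm,
which attaches loop-erased random walks in any chosen order, and start with the
branch from a corner of $x$ to the outside. Say that a later walk fails if it
leaves the disk before meeting the tree. I use the Beurling estimate: a walk
that starts within distance $\delta\ge1$ of a path reaching distance $\delta'$
travels that far without meeting the path with probability at most
$c(\delta/\delta')^{1/2}$.

Put $M=(d_x/s)^{1/8}$ and $\delta_j=s4^{-j}/M$. In round $j=0,1,\dots$ start
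walks from a $\delta_j$-net of the disk of radius $s(1+2^{-j})$. This takes at
most $cM^216^j$ walks. Stop after the first round with $\delta_j<1$, which uses
all sites. In round 0 each walk fails with probability at most
$c(s/d_x)^{1/2}$. In round $j\ge1$ a failing walk must cross a ring of width
$s2^{-j}$, in which every site is within $\delta_{j-1}$ of a branch leading to
the outside. By repeated use of the Beurling estimate this has probability at
most $c\exp(-M2^j/c)$. The sum over all walks is at most $c/M^2$. If no walk
fails, all the sites in question are joined to the first branch inside the
disk. This proves (\ref{conn}).

{\bf 4) The test field.} Let $\nu$ be the unit vector with components
$2\sin(q_\mu/2)/\sqrt{\omega(q)}$. For a box $B$ with center $x_B$ put
\[
v^B=-\sqrt2\,\nu\sin(q\cdot x_B+\alpha)\;,\qquad
\psi_B(x)=v^B_1\,(x-x_B)_2-v^B_2\,(x-x_B)_1\;.
\]
On a bond $e$ of direction $\mu$ that starts in $B$ one has
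$(\nabla^*\psi_B)_e=v^B_\mu=(\nabla f)_e+O(|q|R)$. Let $\psi_e$ be the value of
$\psi_B$ at the starting site of $e$, so that $|\psi_e|\le cR$. Define
\begin{equation}
V_e=\psi_e\,(a^-_e-a^+_e)\;,\qquad
X=\sum_{e\in\cT^-}\psi_e-\sum_{e\in\cT^+}\psi_e\;.
\label{VX}
\end{equation}
These satisfy
\begin{equation}
\av{(V,\nabla f)}\ge N\Bigl(\frac{\log R}{2\pi}-c\Bigr)\;,\qquad
\av{X^2}\le N\Bigl(\frac{\log R}{\pi}+c\Bigr)\;.
\label{two}
\end{equation}
The first bound holds for every $\alpha$ and either sign of $q_2$. The second
holds for at least one such choice. That is enough, because $\sigma(q)$ does
not depend on the choice.

For the first bound, evaluate $\psi_B$ at the midpoint of $e$ instead. Since
$|a^+_e-a^-_e|\le1$, this changes $(V,\nabla f)$ by $O(N)$. With midpoint
values there is an exact product rule in each box,
$\nabla^*(\psi_BD)=\psi_B\nabla^*D+\bar D\,\nabla^*\psi_B$, where $\bar D_e$ is
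the mean of $D$ on the two sides of $e$. Restrict $D$ to the box, so that the
left side is orthogonal to $\nabla f$. Summing over boxes gives
\[
(V,\nabla f)=\sum_e\bar D_e\bigl\{(\nabla f)_e^2+O(|q|R)\bigr\}+O(N)\;.
\]
Now use (\ref{gapbound}), together with $|q|R\log R\le1$ and
$\sum_x|\log(R/d_x)|\le cN$.

For the second bound, note that the two sums in $X$ have the same law given
$\Gamma$. Let $S_B$ be the $2\times2$ covariance matrix, given $\Gamma$ and
then averaged, of the sum of the starting points of those tree bonds that start
in $B$. By the independence of the boxes,
\[
\av{X^2}\le4\sum_B\nabla\psi_B\cdot S_B\nabla\psi_B\;.
\]
The mean of the right side over $\alpha$ and the sign of $q_2$ is
$4\sum_B(\nu_2^2S_B^{11}+\nu_1^2S_B^{22})$. By symmetry it remains to show
$\sum_BS_B^{11}\le N(\log R/4\pi+c)$.

Let $\zeta(x_1)$ run through $0,1,2,\dots$ on the odd intervals of the first
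axis and through $\dots,2,1,0$ on the even ones. Then $|\zeta|\le2R$, and its
steps have size at most one. Assign to each bond the value of $\zeta$ at its
starting site. In each box $\zeta=\pm x_1+{\rm const}$, so $\sum_BS_B^{11}$ is
the mean conditional variance of $\sum_{e\in\cT^+}\zeta_e$. It is therefore at
most the full variance. The Burton--Pemantle theorem states that the tree is a
determinantal process whose kernel is the projection
$Y=\nabla\Delta^{-1}\nabla^{\sf T}$. The full variance is thus
${\rm Tr}\,\zeta Y\zeta(1-Y)$. With $\zeta=\sum_p\hat\zeta_pe^{ipx_1}$ and
${\bf p}=(p,0)$, this equals $N\sum_{p\ne0}|\hat\zeta_p|^2I(p)$, where
\[
I(p)=\frac1N+\frac{4\sin^2(p/2)}N\sum_{Q\ne0,-{\bf p}}
\frac{4\sin^2(Q_2/2)}{\omega(Q)\,\omega(Q+{\bf p})}\;.
\]
There are $O(Np^2)$ terms with $|Q|\le2|p|$, and each is $O(p^{-2})$. In the
others, replace $\omega(Q+{\bf p})$ by $\omega(Q)$. The relative error is
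$O(|p|/|Q|)$, which adds $O(N)$ to the sum. By the symmetry between the axes,
what remains is $\frac12\sum_{|Q|>2|p|}1/\omega(Q)$. Hence
\[
I(p)\le4\sin^2\frac p2\,\Bigl(\frac1{4\pi}\log\frac1{|p|}+c\Bigr)
\le4\sin^2\frac p2\,\Bigl(\frac{\log R}{4\pi}+c\Bigr)+\frac1{R^2}\;.
\]
Parseval's identity gives $\sum_p4\sin^2(p/2)|\hat\zeta_p|^2\le1$ and
$\sum_p|\hat\zeta_p|^2\le4R^2$, which completes the proof of (\ref{two}).

{\bf 5) The energy at nonzero temperature.} For $\phi=h$ write $u=h+k+\eta$,
with $k$ integer and $|\eta_i|\le\frac12$. Then in every sample
\begin{equation}
\langle\cE(k)\rangle\le c\,\varepsilon N\;,\qquad
\sum_i\langle|\eta_i|\rangle\le c\,\varepsilon N\;.
\label{energy}
\end{equation}
To prove this, add $\lambda N$ to $H$ and put $\tilde u=h+k$. One has
$1-\cos2\pi\eta_i\ge8\eta_i^2$ and
\[
(\Delta\tilde u,\eta)\ge-\frac{|\Delta\tilde u|^2}{16\lambda}-4\lambda|\eta|^2\;,
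\qquad|\Delta\tilde u|^2\le8|\nabla\tilde u|^2\;.
\]
Since $\lambda\ge2$ and $E_0\le N/4$, it follows that
\[
H\ge\Bigl(1-\frac1\lambda\Bigr)(E_0+\cE)+4\lambda|\eta|^2
\ge E_0-\frac N{4\lambda}+U\;,\qquad U=\tfrac12\cE+4\lambda|\eta|^2\;.
\]
Keep only the bonds of one spanning tree in (\ref{cost}). For $T\le1$ this
gives $\sum_k\int d\eta\,e^{-U/2T}\le c^N(T/\lambda)^{N/2}$, where $k$ is
summed modulo constants. For the partition function, restrict to $k=0$ and to
$\eta$ in the centered cube of side $\sqrt{T/\lambda}$. Jensen's inequality
gives $Z\ge(T/\lambda)^{N/2}e^{-E_0/T-cN}$. Therefore
\[
\langle U\rangle\le2T\log\langle e^{U/2T}\rangle\le\frac N{2\lambda}+cTN
\le c\,\varepsilon N\;.
\]
This bounds $\langle\cE\rangle$. It also gives
$\langle|\eta|^2\rangle\le c\varepsilon N/\lambda\le c\varepsilon^2N$, and the
Schwarz inequality completes (\ref{energy}).

Next take the phases $\phi=h+sf$, with thermal average $\langle\cdots\rangle_s$.
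Write $u=\tilde u+\eta$ with $\tilde u=h+sf+k$, and keep the definition
(\ref{cost}) of $\cE$ in terms of $h$. Then
\[
\cE(k)=\tfrac12|\nabla\tilde u|^2-E_0-s(\nabla f,\nabla\tilde u)
+\tfrac12s^2N\;.
\]
After the disorder average the law of $(\nabla\tilde u,\eta)$ does not depend
on $s$. It is translation invariant, so $\nabla\tilde u$ has mean zero on the
torus. Comparison with $s=0$ yields
\begin{equation}
\av{\langle\cE(k)\rangle_s}\le(\tfrac12s^2+c\,\varepsilon)N\;,\qquad
\sum_i\av{\langle|\eta_i|\rangle_s}\le c\,\varepsilon N\;.
\label{tilted}
\end{equation}

{\bf 6) Integration by parts.} Regard $\nabla^{\sf T}V$ as a vector field in
the variable $\rho$. On each cell $\cZ_\Gamma$ it is continuous and piecewise
affine. Its divergence is $X$. Indeed, in the coordinates $a^\pm_e$,
$e\in\cT^\pm$, the field $\nabla^{\sf T}(\psi a^\pm)$ has the components
$\psi_ea^\pm_e+{\rm const}$.

The field is also tangent to the boundary of the cell. For small $z$ of either
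sign, $\frac12(a^++a^-)+zV$ lies between $a^+$ and $a^-$ on every bond, so
$\rho+z\nabla^{\sf T}V$ stays in $\cZ_\Gamma$. Gauss's theorem therefore has no
boundary terms. Since $m$ is a gradient, the derivative of $F$ along the field
is $(\nabla\Delta^{-1}\nabla^{\sf T}V,m)=(V,m)$. Summing over the cells,
\begin{align}
-\av{XW}&=\av{(V,\,m(h+tf)-m(h))}\nonumber\\
&=t\,\av{(V,\nabla f)}
+\av{(V,\,\langle\nabla k+\nabla\eta\rangle_t
-\langle\nabla k+\nabla\eta\rangle_0)}\;.
\label{parts}
\end{align}

The last term is controlled by the energy alone. For an integer $n\ne0$ the two
numbers $\frac12+a_e^\pm\,{\rm sgn}\,n$ are nonnegative, so their difference is
at most their sum. Hence
\[
|a^+_e-a^-_e|\,|n|\le(\tfrac12n^2+a^+_en)+(\tfrac12n^2+a^-_en)\;.
\]
Both $a^+$ and $a^-$ may be used in (\ref{cost}). So for {\it every} integer
field $k$, however long its steps,
\begin{equation}
|(V,\nabla k)|\le cR\,\cE(k)\;.
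\label{key}
\end{equation}
Also $|(V,\nabla\eta)|\le cR\sum_i|\eta_i|$. By (\ref{tilted}), the last term
of (\ref{parts}) is at most $cR(t^2+\varepsilon)N$ in absolute value. Choose
$t=\sqrt\varepsilon$. As $R\le\xi=1/t$, this error is at most $ctN$. Inserting
(\ref{two}) and (\ref{parts}) into (\ref{CS}) gives
\[
\sigma(q)\ge\frac{(\log R/2\pi-c)^2}{\log R/\pi+c}\ge\frac{\log R}{4\pi}-c\;.
\]
This is (\ref{claim}), and the theorem is proved. With $\eta$ omitted, the same
proof covers $\lambda=\infty$, the discrete Gaussian surface on a disordered
substrate.

The result has two limitations. First, I have not evaluated $c$, so
(\ref{slope}) makes no numerical statement about the values $\lambda\le\kappa$
simulated in Ref.~\cite{Rieger}, or about the vicinity of $T_g$. Second, the
length $\xi$ only marks where the energy estimate stops being useful, and I do
not claim a physical crossover there. The renormalization group predicts
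$b=\infty$ throughout the glass phase. That is consistent with (\ref{slope})
but does not follow from it. For $r\le\xi$, the coefficient $1/8\pi^2$ in
(\ref{thm}) corresponds to an amplitude $1/2$ for the phase $2\pi u$. This is
the $T=0$ value of the formula $2\tau^2(1-\tau/2)^2$, $\tau=1-T/T_g$, which
Ref.~\cite{Perret} proposed as an extrapolation of the two-loop result.

In conclusion, at low temperature and strong pinning the asymptotic slope of
$C(r)$ in the model (\ref{ham}) exceeds that of the pure model by at least
$\log(1/\varepsilon)/8\pi^2-c$. Every prescribed slope, and in particular the
frozen value $T_g/\kappa\pi$, is exceeded on an open set of positive
temperatures and finite pinning strengths.

\end{document}
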